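\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\title{A Short Classification of Skew Axial Algebras of Monster Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{no}[thm]{Notation}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\id}{\mathds{1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GenG}[1]{\langle #1\rangle}
\newcommand{\GenA}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dt}{\delta}
\newcommand{\lm}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\mon}[1]{\mathcal{M}(#1)}
\newcommand{\TC}{3\mathrm{C}}
\newcommand{\hf}{\tfrac{1}{2}}
\newcommand{\Aoz}{A_{\{1,0\}}}

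\begin{document}
\maketitle

\begin{abstract}
Turner classified the $2$-generated primitive axial algebras of Monster type with skew axet $X'(k+2k)$. We give a short proof of this classification directly from the fusion law. It includes the case $k=1$, holds in every characteristic other than $2$, and needs neither a computer nor any other classification theorem.
\end{abstract}

\section{Introduction}

Axial algebras are commutative algebras generated by idempotents whose eigenspaces multiply according to a fusion law. They were introduced by Hall, Rehren and Shpectorov in \cite{HRS1,HRS2}, following Ivanov's axioms for Majorana algebras \cite{Iv}. Rehren began the study of the $2$-generated algebras of Monster type $(\al,\bt)$ in \cite{Re}. In \cite{MS}, M\textsuperscript{c}Inroy and Shpectorov showed that the axet of such an algebra is either regular or one of the skew axets $X'(k+2k)$, and asked which skew axets occur.

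Turner answered this in two papers. In \cite{T1}, he settled $k=1$ using product formulas from \cite{FMS1,FMS2} and relations computed in GAP. In \cite{T2}, he excluded $k>1$. For odd $k$, that proof relies on \cite{T1}, on the classification of the symmetric algebras \cite{Ya,FM,FMM}, and on the classification in type $(2\bt,\bt)$ \cite{FMS2}, and it ends with an analysis of the algebra $6\mathrm{A}$ and its quotients. For even $k$, it passes to a subaxet with $k$ a power of $2$ and finds incompatible linear relations between axes. According to \cite{GS}, the classification of all $2$-generated algebras of Monster type has since been completed in \cite{FMMT}. We have not been able to consult that work, so our comparison is with \cite{T1,T2}.

Our approach is to study one vector: the difference $d$ of two opposite odd axes. The basic rotation $\rho$ of the axet turns out to negate $d$. When $k$ is odd, we show that the subalgebra generated by $d$ contains an axis of the axet. This axis is then fixed by $\rho^2$, which gives the first of Turner's theorems.

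\begin{thm}\label{odd}
If $k\geq 3$ is odd, then $X'(k+2k)$ is not the axet of a $2$-generated primitive $\mon{\al,\bt}$-axial algebra over a field of characteristic other than $2$.
\end{thm}

The half turn $\rho^k$ swaps opposite axes, so it also negates $d$. This gives the second theorem at once.

\begin{thm}\label{even}
If $k\geq 2$ is even, then $X'(k+2k)$ is not the axet of a $2$-generated primitive $\mon{\al,\bt}$-axial algebra over a field of characteristic other than $2$.
\end{thm}

We also treat $k=1$ by hand, and so obtain the whole of \cite[Theorem 1.3]{T2}.

\begin{thm}\label{main}
Let $A$ be a $2$-generated primitive $\mon{\al,\bt}$-axial algebra with axet $X'(k+2k)$ over a field $\F$ with $\operatorname{char}\F\neq 2$. Then $k=1$, $\al+\bt=1$, and one of the following holds:
\begin{enumerate}
\item[$1.$] $\al\neq\frac12$ and $A\cong\TC(\al,1-\al)$;
\item[$2.$] $(\al,\bt)=(\frac13,\frac23)$ and
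\begin{enumerate}
\item[$i)$] $\operatorname{char}\F\neq5$ and $A\cong Q_2(\frac13,\frac23)$, or
\item[$ii)$] $\operatorname{char}\F=5$ and $A\cong Q_2(\frac13)^\times\oplus\GenG{\id}$.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
Theorems \ref{odd} and \ref{even} give $k=1$. Now apply Propositions \ref{three} and \ref{four} to the generators $a=a_0$ and $b=a_1$ of Definition \ref{axet}. Examples \ref{exC} and \ref{exQ} identify the resulting algebras.
\end{proof}

Section 2 contains the definitions, the examples and two lemmas. Section 3 deals with $k=1$, and Sections 4 and 5 with odd and even $k$. A reader who takes \cite{T1} for granted, as \cite{T2} does, needs only the examples, Lemma \ref{rot} and the last two sections.

\section{Background}

Throughout, $\F$ is a field of characteristic other than $2$, the scalars $\al,\bt\in\F\setminus\{0,1\}$ are distinct, and $A$ is a commutative $\F$-algebra. We write $\GenA{Y}$ for the subalgebra generated by $Y$.

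\subsection{Axial Algebras}

For $a\in A$, let $A_\mu(a)=\{x\in A\mid ax=\mu x\}$, and let $A_M(a)=\bigoplus_{\mu\in M}A_\mu(a)$ for $M\subseteq\F$.

\begin{defn}
A (primitive) $\mon{\al,\bt}$-\emph{axis} is a non-zero idempotent $a$ such that $A=A_{\{1,0,\al,\bt\}}(a)$, $A_1(a)=\F a$, and $A_\mu(a)A_{\mu'}(a)\subseteq A_{\mu\star\mu'}(a)$, with $\star$ as in Table \ref{law}. An algebra generated by such axes is a (primitive) $\mon{\al,\bt}$-\emph{axial algebra}.
\end{defn}

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
$\star$ & $1$ & $0$ & $\al$ & $\bt$\\ \hline\hline
$1$ & $1$ & & $\al$ & $\bt$\\ \hline
$0$ & & $0$ & $\al$ & $\bt$\\ \hline
$\al$ & $\al$ & $\al$ & $1,0$ & $\bt$\\ \hline
$\bt$ & $\bt$ & $\bt$ & $\bt$ & $1,0,\al$\\ \hline
\end{tabular}
\caption{The fusion law $\mon{\al,\bt}$.}\label{law}
\end{table}

For an axis $a$ and $x\in A$, we write $\lm_a(x)a$ and $\pi_a(x)$ for the components of $x$ in $A_1(a)$ and $A_\al(a)$. The \emph{Miyamoto involution} $\tau_a$ is the automorphism which negates $A_\bt(a)$ and fixes the other eigenspaces pointwise. It is a polynomial in the multiplication by $a$, so it preserves every subalgebra containing $a$.

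\subsection{Axets}

The \emph{axet} of an axial algebra is the smallest set of axes which contains the given generators and is invariant under the Miyamoto involutions of its members. We need only the following case of the theory in \cite{MS}.

\begin{defn}\label{axet}
Let $k\geq1$. The axet is $X'(k+2k)$ if its members can be labelled $a_i$, $i\in\Z$, so that
\begin{enumerate}
\item $a_i=a_j$ exactly when $i\equiv j \pmod{4k}$, or $i,j$ are even and $i\equiv j\pmod{2k}$;
\item $\tau_i:=\tau_{a_i}$ sends $a_j$ to $a_{2i-j}$.
\end{enumerate}
\end{defn}

In this case $\rho:=\tau_0\tau_1$ sends $a_j$ to $a_{j+2}$, and $A=\GenA{a_0,a_1}$. We next recall the algebras of Theorem \ref{main} from \cite[Section 3]{T1} and rewrite them in convenient bases. In each one, $a,b,c$ are idempotents and $a,b$ are the generating axes.

\begin{exmp}\label{exC}
The algebra $\TC(\eta)$ has a basis of idempotents $x_1,x_2,x_3$ with $x_ix_j=\frac\eta2(x_i+x_j-x_l)$ for $\{i,j,l\}=\{1,2,3\}$. If $\eta\neq-1$, it has identity $\id=(x_1+x_2+x_3)/(1+\eta)$. Suppose $\bt=1-\al$, so that $\al\neq\frac12$. Then $\TC(\al,1-\al)$ denotes
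\begin{itemize}
\item $\TC(\al)$ with $(a,b,c)=(\id-x_1,x_2,x_3)$, if $\al\neq-1$;
\item $\TC(2)$ with $(a,b,c)=(x_1,\id-x_2,\id-x_3)$, if $\al=-1$.
\end{itemize}
In both cases $\al\id=b+c-a$. Hence $a,b,c$ is a basis, and substitution gives
\begin{equation}\label{tabC}
\begin{gathered}
ab=\tfrac{1+\al}{2}a+\tfrac\bt2(b-c),\qquad ac=\tfrac{1+\al}{2}a-\tfrac\bt2(b-c),\\
bc=\tfrac{1+\al}{2}a-\tfrac\bt2(b+c).
\end{gathered}
\end{equation}
\end{exmp}

\begin{exmp}\label{exQ}
Let $\operatorname{char}\F\neq3$. Consider the $4$-dimensional algebra spanned by an identity $\id$ and idempotents $x_1,x_2,y_1,y_2$, where $x_1+x_2+y_1+y_2=\frac53\id$ and
\[
x_1x_2=0,\quad x_iy_j=\tfrac13x_i+\tfrac16(y_j-y_{3-j}),\quad y_1y_2=\tfrac13(y_1+y_2-x_1-x_2).
\]
This is $Q_2(\frac13,\frac23)$ if $\operatorname{char}\F\neq5$, and $Q_2(\frac13)^\times\oplus\GenG{\id}$ if $\operatorname{char}\F=5$. Put $(a,b,c)=(\id-y_1,x_1,x_2)$ and $q=\frac16(y_2-y_1)$. Then $\id=6a-3(b+c)-18q$. Hence $a,b,c,q$ is a basis, and substitution gives
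\begin{equation}\label{tabQ}
\begin{gathered}
ab=\tfrac23b+q,\qquad ac=\tfrac23c+q,\qquad bc=0,\qquad bq=cq=\tfrac13q,\\
aq=\tfrac5{18}a-\tfrac19(b+c)-\tfrac13q,\qquad q^2=\tfrac13aq-\tfrac16q.
\end{gathered}
\end{equation}
\end{exmp}

\subsection{The Foundations}

The first lemma is standard. Part 1 contains Seress's Lemma, and the other parts are familiar from algebras of Jordan type; see \cite{HRS1,HRS2}.

\begin{lem}\label{basic}
Let $a$ be an axis and $x\in A$.
\begin{enumerate}
\item[$1.$] If $y\in\Aoz(a)$, then $ay=\lm_a(y)a$ and
\[ a(xy)=(ax)y,\qquad \lm_a(xy)=\lm_a(x)\lm_a(y),\qquad \pi_a(xy)=\pi_a(x)y.\]
\item[$2.$] If $\tau_a$ fixes $x$, then $ax=\lm_a(x)a+\al\pi_a(x)$. Consequently
\[ ax-\al x\in\Aoz(a),\qquad a(ax)=\al ax+(1-\al)\lm_a(x)a.\]
\item[$3.$] If $\tau_a$ fixes $x$ and $x^2=x$, then $(ax-\al x)\pi_a(x)=\al(\lm_a(x)-\hf)\pi_a(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
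By the fusion law, multiplication by $y$ preserves each eigenspace of $a$, which gives 1. Part 2 holds because $x$ has no component in $A_\bt(a)$. For 3, write $x=y+\pi_a(x)$ with $y\in\Aoz(a)$. Applying $\pi_a$ to $x^2=x$ gives $2y\pi_a(x)=\pi_a(x)$. Now use $ax-\al x=\lm_a(x)a-\al y$.
\end{proof}

The second lemma is the key to $k>1$. It starts from the well-known invariant element $s_{0,1}$ of \cite{Re,FMS1}. The idea of obtaining relations between axes from such elements comes from \cite[Section 4]{T2}, where $k$ is a power of $2$.

\begin{lem}\label{rot}
Let $A$ have axet $X'(k+2k)$ and put $d=a_1-a_{2k+1}$. Then $d^\rho=-d$.
\end{lem}
\begin{proof}
The element $s_{0,1}=a_0a_1-\bt(a_0+a_1)$ has no component in $A_\bt(a_0)$, so it is fixed by $\tau_0$. It is likewise fixed by $\tau_1$, and therefore by $\rho^k$. As $\rho^k$ fixes $a_0$ and sends $a_1$ to $a_{2k+1}$, we get
\[ a_0a_1-\bt a_1=a_0a_{2k+1}-\bt a_{2k+1}.\]
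Thus $a_0d=\bt d$, and $\tau_0$ negates $d$. On the other hand, $\tau_1$ fixes $d$, since $a_{1-2k}=a_{2k+1}$.
\end{proof}

\section{The Smallest Case}

In this section, $a$ and $b$ are axes of $A$ such that
\[ a^{\tau_b}=a \qquad\text{and}\qquad c:=b^{\tau_a}\neq b.\]
We determine $S:=\GenA{a,b}$. Note that $c\in S$ and that $\tau_b$ fixes $S$ pointwise. As in \cite{T1}, we first find a formula for $bc$ and then separate the cases $bc\neq0$ and $bc=0$. The required relations will come from the projections $\lm$ and $\pi$.

\begin{no}
Since $b-c\in A_\bt(a)$, we may define
\[ p=b+c,\qquad q=ab-\bt b=ac-\bt c,\qquad s=q-\al a.\]
These elements are fixed by $\tau_a$. We also put
\[ \nu=\lm_a(b)=\lm_a(c),\qquad \dt=\lm_b(a)-\bt,\qquad v=\pi_b(a).\]
\end{no}

\begin{lem}
We have $v\neq0$, $s\in\Aoz(b)$, and
\begin{gather}
ap=\bt p+2q,\label{ap}\\
aq=(\al-\bt)(q+\tfrac\bt2p)+(1-\al)\nu a,\label{aq}\\
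q=\dt b+\al v,\qquad pq=2\al q+(1-\al)\dt p,\label{pq}\\
\lm_b(s)=(1-\al)\dt-\al\bt,\qquad sv=\al(\dt-\hf)v.\label{sv}
\end{gather}
\end{lem}
\begin{proof}
The definition of $q$ gives \eqref{ap}. Substituting this into $a(ap)=\al ap+2(1-\al)\nu a$, which holds by Lemma \ref{basic}(2), gives \eqref{aq}.

Now apply Lemma \ref{basic} to the axis $b$ with $x=a$. Part 2 gives $q=\dt b+\al v$, so $bq=\al q+(1-\al)\dt b$. Adding the image of this equation under $\tau_a$ proves \eqref{pq}. Since $s=(ab-\al a)-\bt b$, parts 2 and 3 give $s\in\Aoz(b)$ and \eqref{sv}.

If $v=0$, then $b$ is an eigenvector of $a$, so $c=\pm b$. This is impossible, as $c$ is an idempotent different from $b$.
\end{proof}

The formula for $bc$ in the next lemma was obtained in \cite[Section 4]{T1} from the product formulas of \cite{FMS1}.

\begin{lem}\label{theta}
There is $\te\in\F$ such that $\pi_b(c)=\te v$, $\lm_b(c)=\te\dt$ and $bc=\te q$.
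\end{lem}
\begin{proof}
As $aq=as+\al a$, Lemma \ref{basic}(1) gives $\pi_b(aq)=sv+\al v$. So applying $\pi_b$ to \eqref{aq} yields
\begin{equation}\label{piaq}
\al(\dt+\hf)v=\bigl(\al(\al-\bt)+(1-\al)\nu\bigr)v+\hf\bt(\al-\bt)\pi_b(c).
\end{equation}
Hence $\pi_b(c)=\te v$ for some $\te$. Then $bc-\te q=(\lm_b(c)-\te\dt)b$. The left side is fixed by $\tau_a$ and $b$ is not, so both sides vanish.
\end{proof}

We will repeatedly use that $\pi_b$ sends $a$, $p$, $q$ to $v$, $\te v$, $\al v$, respectively.

\begin{prop}\label{three}
If $\te\neq0$, then $\al+\bt=1$ and $S$ has basis $a,b,c$ with products \eqref{tabC}.
\end{prop}
\begin{proof}
The element $e=p-\te a$ lies in $\Aoz(b)$. Hence so does
\[ e^2=(1-2\te\bt)p-2\te q+\te^2a.\]
Applying $\pi_b$ and cancelling $\te$, we get
\begin{equation}\label{r1}
\te(1-2\bt)=2\al-1.
\end{equation}
In particular $\al\neq\frac12$, since $\al\neq\bt$.

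Suppose $y\in\Aoz(b)$ is fixed by $\tau_a$. Then $y$ acts as the scalar $\lm_b(y)$ on $b$, and hence on $c$. Since $y(bc)=b(yc)$, it acts as the same scalar on $q=bc/\te$, and hence on $v$. Taking $y=s$ and using \eqref{sv}, we find $(1-2\al)\dt=\al(\bt-\hf)$. By \eqref{r1}, this means
\[ \te\dt=\tfrac\al2.\]
Taking $y=e$, we find $pq-\te aq=(1-\te\bt)q$. By \eqref{pq} and \eqref{r1}, this means
\[ \te aq=\te(1-\bt)q+(1-\al)\dt p.\]
Together with \eqref{ap}, the last two equations give
\[ a(ap)-ap=\kappa p,\qquad\text{where }\ \kappa=\frac{\al(1-\al)}{\te^2}-\bt(1-\bt).\]

Suppose $\kappa\neq0$. As $a(ap)-ap=\al(\al-1)\pi_a(p)$, we have $p\in A_\al(a)$, and so $q\in A_\al(a)$ by \eqref{ap}. Then $p^2=p+2\te q$ lies in both $A_\al(a)$ and $\Aoz(a)$, so $p+2\te q=0$. Applying $\pi_b$ and $\lm_b$ gives $2\al=-1$ and $3\al=-2$, which are incompatible in every field.

Thus $\kappa=0$. Adding $4\te^2\bt(1-\bt)=4\al(1-\al)$ to the square of \eqref{r1} gives $\te^2=1$. Since $\al\neq\bt$, equation \eqref{r1} forces $\te=1$ and $\al+\bt=1$. Moreover $ap\in A_1(a)$, so $\bt p+2q=ap=2\nu a$. Applying $\pi_b$ gives $2\nu=\bt+2\al=1+\al$. Therefore $q=\frac{1+\al}2a-\frac\bt2p$, which proves \eqref{tabC} and shows that $a,b,c$ span $S$.

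Finally, $b$ and $c$ are independent, being distinct non-zero idempotents. If $a$ lay in their span, it would be a multiple of $p$, because $\tau_a$ fixes it. Then $p=ap=(1+\al)a$, and applying $\pi_b$ would give $\al=0$.
\end{proof}

\begin{prop}\label{four}
If $\te=0$, then $\operatorname{char}\F\neq3$, $(\al,\bt)=(\frac13,\frac23)$, and $S$ has basis $a,b,c,q$ with products \eqref{tabQ}.
\end{prop}
\begin{proof}
Here $c\in A_0(b)$, so $p^2=p$, and $\dt=\lm_b(ac-\bt c)=0$ by Lemma \ref{basic}(1). Thus $q=\al v$ and $bq=cq=\al q$. Also $\lm_b(a)=\bt$ and $\lm_b(s)=-\al\bt$, so $\lm_b(aq)=\lm_b(as+\al a)=\al\bt(1-\bt)$. Equation \eqref{piaq} and the image of \eqref{aq} under $\lm_b$ now give, respectively, the two expressions
\begin{equation}\label{r2}
(1-\al)\nu=\tfrac\al2-\al(\al-\bt)=\al(1-\bt)-\hf(\al-\bt).
\end{equation}
Comparing them, we get
\begin{equation}\label{r3}
(2\al-1)(\al-\bt)=\al(2\bt-1).
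\end{equation}
In particular $\al\neq\frac12$, since $\al\neq\bt$. It follows that $\pi_a(p)\neq0$. Indeed, otherwise $\bt p+2q=ap=2\nu a$, and applying $\pi_b$ and $\lm_b$ gives $\al=\nu=\frac12$.

Next apply $\pi_a$ to the identity
\[ (ap-\al p)p=4\al q+(\bt-\al)p.\]
By Lemma \ref{basic} with $x=p$, the left side gives $\al(2\nu-\hf)\pi_a(p)$. By \eqref{ap} we have $2\pi_a(q)=(\al-\bt)\pi_a(p)$, so the right side gives $(2\al-1)(\al-\bt)\pi_a(p)$. Hence $\nu=\bt-\frac14$, by \eqref{r3}. With this value, the second expression in \eqref{r2} gives $2\bt=1+\al$, and then \eqref{r3} becomes $3\al=1$. So $\operatorname{char}\F\neq3$ and
\[ (\al,\bt,\nu)=(\tfrac13,\tfrac23,\tfrac5{12}).\]

Now \eqref{aq} is the formula for $aq$ in \eqref{tabQ}, and \eqref{sv} gives $q^2=(\al a+s)q=\frac13aq-\frac16q$. This proves \eqref{tabQ} and shows that $a,b,c,q$ span $S$.

Finally, $b,c,q$ are independent, being eigenvectors of $b$ with distinct eigenvalues. Suppose $a$ lies in their span. Since $a$ is fixed by $\tau_a$, we must have $a=\bt p+v=\frac23p+3q$. Then $aq=\frac49q+3q^2=aq-\frac1{18}q$, contrary to $q\neq0$.
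\end{proof}

\section{The Odd Case}

Following \cite[Section 8]{T1}, we use a subalgebra with axet $X'(1+2)$. We need just one property of it.

\begin{lem}\label{recover}
Let $a,b,c$ be as in Section $3$ and put $d=b-c$. Then $\GenA{d}$ contains $a$ or $b$.
\end{lem}
\begin{proof}
If $bc=0$, then $b=\frac12(d+d^2)$. Otherwise Proposition \ref{three} applies, and \eqref{tabC} gives
\[ d^2=(1+\bt)(b+c)-(1+\al)a.\]
If $\al=-1$, then $d^2=(\bt-\al)(b+c)$, so again $b\in\GenA{d}$. If $\al\neq-1$, we use the identity element $\id=(b+c-a)/\al$ of $S$ to write
\[ d^2=\al(1+\bt)(\id-a)+\bt(1+\al)a.\]
As $a$ and $\id-a$ are orthogonal idempotents,
\[ (d^2)^2-\al(1+\bt)d^2=\bt(1+\al)(\bt-\al)a.\]
The coefficient on the right is non-zero, so $a\in\GenA{d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Let $A$ have axet $X'(k+2k)$ with $k$ odd, and take $a=a_{k+1}$ and $b=a_1$. As $k+1$ is even, $a^{\tau_b}=a_{1-k}=a$, while $c=b^{\tau_a}=a_{2k+1}\neq b$. By Lemma \ref{rot}, the automorphism $\rho^2$ fixes $d=b-c$. By Lemma \ref{recover}, it therefore fixes $a$ or $b$. Since $\rho^2$ adds $4$ to every index, $2k$ divides $4$ in either case. Hence $k=1$.
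\end{proof}

\section{The Even Case}

This case uses only Lemma \ref{rot}.

\begin{proof}[Proof of Theorem \ref{even}]
Let $A$ have axet $X'(k+2k)$, and let $d=a_1-a_{2k+1}\neq0$. By Lemma \ref{rot},
\[ (-1)^kd=d^{\rho^k}=a_{2k+1}-a_{4k+1}=-d.\]
As $\operatorname{char}\F\neq2$, the integer $k$ is odd.
\end{proof}

\end{document}
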